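\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Short proofs for independent sets in tensor graph powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A(G)$ be the limiting independence ratio of the tensor powers of a graph
$G$. Alon and Lubetzky proved that $A(G)=1$ exactly when $G$ has an independent
set larger than its neighborhood, and exactly when $G$ has no fractional perfect
matching. We give a short proof of this theorem which uses no matching theory.
We then show that a vertex expansion inequality telescopes over the factors of a
tensor product. This reduces to a few lines the proof of T\'oth's formula for
$A(G)$, and shows that the four statements which Alon and Lubetzky proved
equivalent for vertex transitive graphs hold for all graphs, as was known from
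work of Zhu and T\'oth.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple, with at least one vertex. In the
\emph{tensor product} $G\times H$, the vertices are the pairs in
$V(G)\times V(H)$, and $(u,v)$ is joined to $(u',v')$ when $uu'\in E(G)$ and
$vv'\in E(H)$. We write $G^n$ for the product of $n$ copies of $G$, and $G+H$
for the disjoint union of $G$ and $H$.

Much of the work on this product was prompted by Hedetniemi's conjecture that
$\chi(G\times H)=\min\{\chi(G),\chi(H)\}$. Shitov \cite{Shitov} refuted it,
whereas its analogue for the fractional chromatic number $\chi_f$ is a theorem
of Zhu \cite{Zhu}; for vertex transitive graphs see also Zhang \cite{Zhang}.

Our subject is the independence ratio $i(G)=\alpha(G)/|V(G)|$. The preimage of
an independent set under either projection of $G\times H$ is independent, so
\begin{equation}\label{eq:mono}
 i(G\times H)\ge\max\{i(G),i(H)\}.
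\end{equation}
Thus $i(G^n)$ is non-decreasing, and has a limit $A(G)$, first studied by Brown,
Nowakowski and Rall \cite{BNR}. For a set $S$ of vertices, let $N(S)$ consist of
all vertices with a neighbor in $S$; note that $N(S)$ may meet $S$. Following
Alon and Lubetzky \cite{AL}, put
\[
 a(G)=\max_{I\ne\emptyset\text{ independent}}\frac{|I|}{|I|+|N(I)|},
 \qquad
 a^*(G)=\begin{cases}a(G)&\text{if }a(G)\le\frac12,\\
                     1&\text{if }a(G)>\frac12.\end{cases}
\]
Plainly $i(G)\le a(G)\le a^*(G)$, and the results of \cite{BNR} give
$A(G)\ge a^*(G)$.

The paper \cite{AL} contains two theorems. The first, which we take as its main
theorem, says that $A(G)=1$ iff $a^*(G)=1$ iff $G$ has no fractional perfect
matching. Its proof uses two constructions from \cite{BNR}, a lemma of Tutte,
Hall's theorem and the half-integrality of optimal fractional matchings. Behsaz
and Hatami \cite{BH} proved a weighted version of the first equivalence, with
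the max-flow min-cut theorem in place of Hall's. The second theorem of \cite{AL}
says that four assertions about $G\times H$ and $G+H$ are equivalent when $G$
and $H$ are vertex transitive.

Alon and Lubetzky also asked whether $A(G)=a^*(G)$ always holds. T\'oth
\cite{Toth} proved that it does. Building on an idea of Zhu, she splits an
independent set of $G\times H$ into three parts, constructs three further sets
from them, and verifies a series of independence, containment and disjointness
relations among these sets. We know of no simpler published proof.

This note gives shorter proofs of all these results. In Section \ref{sec:one} we
prove the main theorem of \cite{AL}, quoting only the weak law of large numbers.
A least squares argument replaces all the matching theory, and one construction
replaces the two from \cite{BNR}. In Section \ref{sec:product} we prove T\'oth's
theorem by adding two instances of one inequality, and deduce the second theorem
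of \cite{AL}. Section \ref{sec:remarks} contains some remarks on the method.

\section{Graphs with $A(G)=1$}\label{sec:one}

Given $G=(V,E)$ and $f:E\to[0,\infty)$, the \emph{load} of a vertex $v$ is
$d(v)=\sum_{e\ni v}f(e)$. We call $f$ a \emph{fractional perfect matching} if
every load equals $1$. (Equivalently, no load exceeds $1$ and
$\sum_e f(e)=|V|/2$.)

\begin{theorem}[{\cite[Theorem 2.1]{AL}}]\label{thm:main}
The following are equivalent for every graph $G$:
\begin{enumerate}
\item[(i)] $G$ has no fractional perfect matching;
\item[(ii)] $a^*(G)=1$, that is, $|N(I)|<|I|$ for some independent set $I$;
\item[(iii)] $A(G)=1$.
\end{enumerate}
If they fail, then $A(G)\le\frac12$.
\end{theorem}

The first step below adapts the familiar nearest point proof of Farkas' lemma.
The second is a signed form of the majority construction of \cite{BNR}. The
third is the product argument of \cite{AL}.

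\begin{proof}
(i)$\Rightarrow$(ii). Choose $f:E\to[0,\infty)$ minimizing
$\sum_v(d(v)-1)^2$. The minimum exists, as the sum is continuous and tends to
infinity with $\max f$. Its derivative with respect to $f(uv)$ is
$2(d(u)+d(v)-2)$, hence
\[
 d(u)+d(v)\ge2\quad\text{for every edge $uv$, with equality if $f(uv)>0$.}
\]
Let $I=\{v:d(v)<1\}$ and $J=\{v:d(v)>1\}$. By the inequality,
$N(I)\subseteq J$, and in particular $I$ is independent. By the equality, an
edge of positive weight with one end in $J$ has its other end in $I$. Therefore
\[
 |J|\le\sum_{v\in J}d(v)\le\sum_{v\in I}d(v)\le|I|.
\]
By (i), $I$ or $J$ is nonempty, so the last or the first inequality is strict.
Thus $|N(I)|\le|J|<|I|$.

(ii)$\Rightarrow$(iii). Let $w$ equal $1$ on $I$, $-1$ on $N(I)$, and $0$
elsewhere. Then $w(u)+w(v)\le0$ for every edge $uv$, so
\[
 \{x\in V^n: w(x_1)+\dots+w(x_n)>0\}
\]
is independent in $G^n$. The mean of $w$ over $V$ is positive, so the density of
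this set tends to $1$ by the weak law of large numbers.

(iii)$\Rightarrow$(i). Suppose that $f$ is a fractional perfect matching. Pick
an ordered pair $(u,v)$ of adjacent vertices with probability $f(uv)/|V|$; each
of $u,v$ is then uniform in $V$. Doing this independently in $n$ coordinates
gives two adjacent vertices of $G^n$, each uniform in $V^n$. An independent set
$U$ contains at most one of them, and taking expectations gives
$2|U|/|V|^n\le1$. Hence $A(G)\le\frac12$, which also proves the last assertion.
\end{proof}

\section{Expansion in a tensor product}\label{sec:product}

\subsection{A telescoping inequality}\label{sub:tele}

Call a graph \emph{$b$-expanding}, for a real $b\ge0$, if $|N(I)|\ge b|I|$ for
every independent set $I$. For $G$ this says that $a(G)\le1/(1+b)$.

\begin{theorem}[\cite{Toth}]\label{thm:product}
Let $b\ge1$. If $G$ and $H$ are $b$-expanding, then so is $G\times H$.
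\end{theorem}

The idea is to form neighborhoods one coordinate at a time. The set reached
after the first coordinate need not be independent, so we first restate the
hypothesis for arbitrary sets. The case $b=1$ of the next lemma is the lemma of
Tutte \cite{Tutte} mentioned above, and we use the same set $I$ as in its proof
in \cite[Lemma 2.4]{AL}.

\begin{lemma}\label{lem:all}
In a $b$-expanding graph, every set $S$ of vertices satisfies
\[
 |N(S)|-|S|\ge(b-1)\,|S\setminus N(S)|.
\]
\end{lemma}

\begin{proof}
No vertex of $I=S\setminus N(S)$ has a neighbor in $S$. Hence $I$ is independent
and $N(I)\subseteq N(S)\setminus S$, so
\[
 |N(S)|-|S|=|N(S)\setminus S|-|I|\ge|N(I)|-|I|\ge(b-1)|I|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $U$ be independent in $G\times H$, and put
\[
 T=\{(u',v): (u,v)\in U\text{ for some $u$ adjacent to $u'$}\}.
\]
Thus $T$ is obtained from $U$ by taking neighborhoods in $G$ within each row
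$V(G)\times\{v\}$. By the definition of the product, $N(U)$ is obtained from $T$
by taking neighborhoods in $H$ within each column $\{u\}\times V(H)$. Summing
Lemma \ref{lem:all} over the rows, and then over the columns, gives
\begin{align}
 |T|-|U|&\ge(b-1)\,|U\setminus T|,\label{eq:rows}\\
 |N(U)|-|T|&\ge(b-1)\,|T\setminus N(U)|.\label{eq:cols}
\end{align}
As $U$ is disjoint from $N(U)$, each of its vertices lies in $U\setminus T$ or
in $T\setminus N(U)$. Since $b\ge1$, adding the two inequalities yields
$|N(U)|-|U|\ge(b-1)|U|$.
\end{proof}

Both proofs remain valid when the vertices carry nonnegative weights, $|S|$
denotes the total weight of $S$, and the weight of $(u,v)$ is the product of the
weights of $u$ and $v$. The only change is that, in the two summations, the
inequality for the row of $v$ or the column of $u$ is first multiplied by the
weight of $v$ or $u$, respectively. We need weights only for
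\eqref{eq:chi} below.

\subsection{The value of $A(G)$}

\begin{theorem}[\cite{Toth}]\label{thm:value}
Every graph $G$ has $A(G)=a^*(G)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} we may assume that $a(G)\le\frac12$. Then $G$ is
$b$-expanding with $b=1/a(G)-1\ge1$. By Theorem \ref{thm:product} so is every
$G^n$, whence $i(G^n)\le a(G^n)\le a(G)$.

For the reverse inequality we recall the construction of \cite{BNR}. Let $I$
attain $a(G)$, and put $K=I\cup N(I)$. Let $U_n$ consist of the vertices of
$G^n$ which have a coordinate in $K$, the first such coordinate being in $I$.
Suppose that $x,y\in U_n$ are adjacent, and let $j$ be the least index for which
$x_j$ or $y_j$ is in $K$, say $x_j\in K$. Then $x_j\in I$, so $y_j\in N(I)$,
contradicting $y\in U_n$. Thus $U_n$ is independent, and its density
$\frac{|I|}{|K|}\bigl(1-(1-|K|/|V(G)|)^n\bigr)$ tends to $a(G)$.
\end{proof}

\subsection{Disjoint unions and fractional colorings}

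Theorem 3.1 of \cite{AL} states that the four assertions below are equivalent
for vertex transitive $G$ and $H$. It is contained in the following theorem.

\begin{theorem}[\cite{Toth,Zhu}]\label{thm:four}
For all graphs $G$ and $H$,
\begin{align}
 i(G\times H)&\le\max\{a^*(G),a^*(H)\},\label{eq:i}\\
 a^*(G\times H)&\le\max\{a^*(G),a^*(H)\},\label{eq:a}\\
 \chi_f(G\times H)&=\min\{\chi_f(G),\chi_f(H)\},\label{eq:chi}\\
 A(G+H)&=\max\{A(G),A(H)\}.\label{eq:union}
\end{align}
\end{theorem}

\begin{proof}
Let $c=\max\{a^*(G),a^*(H)\}$. If $c=1$ then \eqref{eq:a} is trivial. Otherwise
$c\le\frac12$, and \eqref{eq:a} is Theorem \ref{thm:product} with $b=1/c-1$.
Since $i\le a^*$, \eqref{eq:i} follows.

A disjoint union is $b$-expanding iff both its parts are. Hence $a^*(G+H)=c$,
and Theorem \ref{thm:value} gives \eqref{eq:union}.

For \eqref{eq:chi} we follow Zhu \cite{Zhu}, with Theorem \ref{thm:product}
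replacing his decomposition of independent sets. Let
$m=\min\{\chi_f(G),\chi_f(H)\}$. A fractional coloring of either factor pulls
back to the product, so $\chi_f(G\times H)\le m$. This settles the case $m=1$.
Otherwise both graphs have an edge, and $m\ge2$.

We use the standard dual description of $\chi_f$: it is the maximum, over all
nonzero nonnegative vertex weightings, of the total weight divided by the
largest weight of an independent set. Let $r=\chi_f(G)$, and weight $G$ so that
the total is $r$ and every independent set has weight at most $1$. From now on
$|\cdot|$ denotes weight. Let $I$ be independent and
$R=V(G)\setminus(I\cup N(I))$. An independent subset of $R$ remains independent
when $I$ is added, so it has weight at most $1-|I|$. The dual description,
applied to the weighting restricted to $R$, gives $|R|\le r(1-|I|)$. Hence
\[
 |N(I)|=r-|I|-|R|\ge(r-1)|I|\ge(m-1)|I|.
\]
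Weight $H$ in the same way. By Theorem \ref{thm:product}, the product is
$(m-1)$-expanding under the product weights. So each of its independent sets $U$
has $m|U|\le|U|+|N(U)|\le|V(G\times H)|$, and $\chi_f(G\times H)\ge m$.
\end{proof}

The identity $A(G+H)=A(G\times H)$ of \cite[Proposition 3.2]{AL} also follows.
Indeed, $A(G\times H)$ is at least $\max\{A(G),A(H)\}$ by \eqref{eq:mono}
applied to $G^n$ and $H^n$, and at most this value by \eqref{eq:a} and Theorem
\ref{thm:value}.

\section{Concluding remarks}\label{sec:remarks}

The closest precursors of Section \ref{sub:tele} are the arguments of Zhu and
T\'oth. Our set $U\setminus T$ is the first part of Zhu's partition of $U$, and
$T\setminus N(U)$ contains the set $\hat B\cup M$ which T\'oth expands in the
second step of \cite[Section 3.2]{Toth}. The simplification comes from Lemma
\ref{lem:all}. Because it applies to all sets, the term $|T|$ cancels, and there
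is no need to exhibit disjoint subsets of $N(U)$.

The assumption $b\ge1$ enters only in the last sentence of the proof of Theorem
\ref{thm:product}, and it cannot be dropped. The path on three vertices is
$\frac12$-expanding, but its square has the component $K_{1,4}$ and is not.

T\'oth proves $a(G\times H)\le\max\{a(G),a(H)\}$ assuming only that one of
$a(G),a(H)$ is at most $\frac12$. The remaining case is also immediate here.
Suppose that $G$ is $b$-expanding with $b<1$, and that $H$ is $1$-expanding.
Then \eqref{eq:rows} gives $|T|\ge b|U|$, while \eqref{eq:cols}, with $1$ in
place of $b$, gives $|N(U)|\ge|T|$.

\end{document}
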